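\documentclass[12pt]{amsproc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\newcommand{\mom}[1]{\left\langle #1\right\rangle}
\newcommand{\ZZ}{\mathbf Z}

\title[Orbits and Invariant Vectors]{Orbits and Symmetric Group Invariants in Weyl Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  A short proof is given of the theorem of Narayanan, Paul, Prasad and Srivastava that determines which Weyl modules of two-row, two-column or hook shape contain a non-zero vector fixed by all permutation matrices.
  Invariant vectors are read off from the orbits of the symmetric group on weights and on monomials.
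  Only weight multiplicities and Pieri's rule are assumed.
  The classification is shown to hold as soon as the size of the matrices exceeds the number of rows of the partition.
  The generating function for invariants in mixed tensors is recovered along the way.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}
Fix a field $K$ of characteristic zero, and let $S_n$ act on $K^n$ by permuting the coordinate vectors $e_1,\dotsc,e_n$.
Given a partition $\lambda$, write $\ell(\lambda)$ for its number of parts, $\lambda'$ for its conjugate, and $W_\lambda(K^n)$ for the corresponding Weyl module of $GL_n(K)$.
The first case of the \emph{restriction problem} is to understand the space $W_\lambda(K^n)^{S_n}$ of vectors fixed by $S_n$.

Narayanan, Paul, Prasad and Srivastava \cite{NPPS} studied this space through moments of character polynomials.
They found a generating function for invariants in mixed tensors \cite[Theorem~4.1]{NPPS}, and used it to decide when $W_\lambda(K^n)^{S_n}\neq 0$ for large $n$, if $\lambda$ has two rows, has two columns, or is a hook \cite[Theorem~4.8]{NPPS}.
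For two rows, their proof rests on an inequality of Kim and Hahn \cite{KH} between numbers of vector partitions.
To make the inequality strict, they derive formulas for the numbers of vector partitions with two and three parts, and compare them case by case.
For hooks, one direction is a manipulation of alternating sums.
The other uses monotonicity in $n$, which is deduced from Littlewood's plethystic formula and the Schur positivity of plethysm.

Exact multiplicities for hooks were later obtained by sign-reversing involutions, by the same authors \cite[Theorem~C]{NPPS2} and by Narayanan \cite{Narayanan}.
Lee \cite{Lee} found all restriction coefficients for partitions with at most three columns.
These results give more than the classification for the shapes that they cover, but they do not cover general two-row partitions.

Here we deduce the whole classification (Theorem~\ref{theorem:main}) from the fact that invariants can be computed one orbit at a time (Lemma~\ref{lemma:orbits}).
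Applied to weights, this fact shows that a single semistandard tableau whose weight has distinct parts produces an invariant vector (Lemma~\ref{lemma:distinct}).
Applied to monomials, it counts the invariants in mixed tensors (Lemma~\ref{lemma:mixed}).
The theorem of Kim and Hahn, the formulas for vector partitions, the alternating sums and plethysm are no longer needed, and no character is averaged.
The proof works for every $n>\ell(\lambda)$.
It also yields the generating function (Corollary~\ref{corollary:gf}), and an analogue of the two-row result for any number of rows (Corollary~\ref{corollary:rows}).

Both applications have precedents.
Lemma~\ref{lemma:distinct} extends an argument that is used for hooks in \cite{NPPS} and is credited there to Dipendra Prasad.
In that argument the weight has trivial stabilizer.
We allow it to have any number of zero entries, which removes the need for monotonicity.
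Grouping weight spaces into $S_n$-orbits also underlies the work of Harman \cite{Harman}.
The count in Lemma~\ref{lemma:mixed} appears in Orellana and Zabrocki \cite[Section~4]{OZ} (see Karn and Reiner \cite{KR} for a generalization); we include the standard orbit argument for it.
Given this count, our treatment of two columns is essentially that of \cite{NPPS}.
The main simplifications come from two further observations.
First, weights with distinct parts account for all two-row shapes except $(1,1)$ and $(2,2)$, and these have at most two columns.
Second, a hook module that is to have no invariants lies inside a mixed tensor space that has none.

\section{Invariants and Orbits}
\label{sec:orbits}
\subsection{Weyl Modules and Moments}
We assume two classical facts (see \cite[Chapter~8]{Fulton}).
\begin{enumerate}
\item[(A)] The module $W_\lambda(K^n)$ embeds in $(K^n)^{\otimes|\lambda|}$ and is the direct sum of its weight spaces.
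  The dimension of the space of weight $\nu$ is the number of semistandard tableaux of shape $\lambda$ and weight $\nu$.
\item[(B)] (Pieri's rule.) Put $V=K^n$ and $\wedge^{-1}V=0$. For $a,b\geq 0$ and $k\geq l\geq 0$, there are $GL_n(K)$-equivariant maps
  \begin{gather}
    \label{eq:hook}
    W_{(a+1,1^b)}(V)\hookrightarrow \Sym^aV\otimes\wedge^{b+1}V,\\
    \label{eq:twocol}
    \wedge^kV\otimes\wedge^lV\cong W_{(k,l)'}(V)\oplus(\wedge^{k+1}V\otimes\wedge^{l-1}V).
  \end{gather}
\end{enumerate}
For $\alpha\in\ZZ_{\geq 0}^l$ and $\beta\in\ZZ_{\geq 0}^m$, the space of \emph{mixed tensors} is
\begin{displaymath}
  T_{\alpha\beta}(K^n)=\bigotimes_{r=1}^l\Sym^{\alpha_r}K^n\otimes\bigotimes_{s=1}^m\wedge^{\beta_s}K^n.
\end{displaymath}

In the notation of \cite{NPPS}, the characters of $S_n$ on $W_\lambda(K^n)$ and $T_{\alpha\beta}(K^n)$, written as polynomials in the numbers of cycles of each length, are $S_\lambda$ and $H_\alpha E_\beta$.
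The \emph{moment} $\mom q_n$ is the average of $q$ over $S_n$, and $\mom q$ is its value for large $n$.
Thus
\begin{displaymath}
  \mom{S_\lambda}_n=\dim W_\lambda(K^n)^{S_n},\qquad
  \mom{H_\alpha E_\beta}_n=\dim T_{\alpha\beta}(K^n)^{S_n}.
\end{displaymath}
We use moments only as names for these dimensions.

\subsection{Orbits of Weights}
The following is a familiar case of Frobenius reciprocity.
\begin{lemma}
  \label{lemma:orbits}
  Let a group $G$ act on a finite set $X$, and linearly on $M=\bigoplus_{x\in X}M_x$, with $wM_x=M_{wx}$ for all $w\in G$ and $x\in X$.
  Then
  \begin{displaymath}
    M^G\cong\bigoplus_x M_x^{G_x},
  \end{displaymath}
  where $x$ runs over representatives of the orbits, and $G_x$ is the stabilizer of $x$.
\end{lemma}
\begin{proof}
  A vector $(v_x)_{x\in X}$ is invariant if and only if $v_{wx}=wv_x$ for all $w$ and $x$.
  This rule determines all the components in an orbit from one component $v_x$, and it is consistent exactly when $G_x$ fixes $v_x$.
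\end{proof}

\begin{lemma}
  \label{lemma:distinct}
  Suppose that some semistandard tableau of shape $\lambda$ has weight $(\nu_1,\dotsc,\nu_r)$ with $\nu_1>\dotsb>\nu_r>0$.
  Then $\mom{S_\lambda}_n>0$ for every $n\geq r$.
\end{lemma}
\begin{proof}
  By (A), the space of weight $(\nu_1,\dotsc,\nu_r,0,\dotsc,0)$ in $W_\lambda(K^n)$ is non-zero, and consists of tensors in $e_1,\dotsc,e_r$ alone.
  A permutation that stabilizes this weight fixes each of $1,\dotsc,r$, so it fixes all these tensors.
  Now apply Lemma~\ref{lemma:orbits} to the weight space decomposition.
\end{proof}

\subsection{Orbits of Monomials}
\begin{definition}[Odd column]
  A \emph{column} is an element of $\ZZ_{\geq 0}^l\times\{0,1\}^m$.
  It is \emph{odd} if the sum of its last $m$ entries is odd.
\end{definition}
\begin{lemma}
  \label{lemma:mixed}
  The dimension of $T_{\alpha\beta}(K^n)^{S_n}$ is the number of multisets of $n$ columns, with sum $(\alpha,\beta)$, in which no odd column is repeated.
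\end{lemma}
\begin{proof}
  The space $T_{\alpha\beta}(K^n)$ is the direct sum of the lines spanned by tensor products of monomials in $e_1,\dotsc,e_n$.
  Label each line by the matrix whose $i$th column lists the exponents of $e_i$ in the $l+m$ factors.
  Then $S_n$ permutes the columns of the labels, so its orbits are the multisets of $n$ columns with sum $(\alpha,\beta)$.
  The stabilizer of a label is generated by the transpositions $(i\;j)$ of equal columns.
  Such a transposition changes the sign of each exterior factor that contains $e_i$ and $e_j$, and fixes the other factors.
  It therefore acts on the line by $-1$ if the repeated column is odd, and by $1$ otherwise.
  Lemma~\ref{lemma:orbits} gives the result.
\end{proof}
The generating function \cite[Theorem~4.1]{NPPS} is a restatement of this count.
We record it, although we shall not need it.
\begin{corollary}
  \label{corollary:gf}
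  Let $R$ run over multisets with elements in $\{1,\dotsc,l\}$, and $S$ over subsets of $\{1,\dotsc,m\}$.
  Put $t^R=\prod_{r\in R}t_r$ and $u^S=\prod_{s\in S}u_s$.
  Then
  \begin{displaymath}
    \sum_{n,\alpha,\beta\geq 0}\mom{H_\alpha E_\beta}_nt^\alpha u^\beta v^n
    =\prod_R\frac{\prod_{|S|\text{ odd}}(1+t^Ru^Sv)}{\prod_{|S|\text{ even}}(1-t^Ru^Sv)}.
  \end{displaymath}
\end{corollary}
\begin{proof}
  Columns are the multiplicity vectors of the pairs $(R,S)$.
  In Lemma~\ref{lemma:mixed}, a pair may be used at most once if $|S|$ is odd, and any number of times if $|S|$ is even.
\end{proof}

\section{$S_n$-invariant Vectors in Weyl Modules}
\label{sec:main}
\subsection{Two Rows, Two Columns and Hooks}
Taking $n$ large in the next theorem gives \cite[Theorem~4.8]{NPPS}.
\begin{theorem}
  \label{theorem:main}
  Suppose that $\lambda$ is a non-empty partition, and that $n>\ell(\lambda)$.
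  \renewcommand{\theenumi}{\thetheorem.\arabic{enumi}}
  \begin{enumerate}
  \item \label{item:rows} For $\lambda=(k,l)$ with $k\geq l\geq 0$, the moment $\mom{S_\lambda}_n$ is positive precisely when $\lambda\neq(1,1)$.
  \item \label{item:cols} For $\lambda=(k,l)'$ with $k\geq l\geq 0$, the moment $\mom{S_\lambda}_n$ is $2$ when $k=l$, is $1$ when $k=l+1$, and is $0$ otherwise.
  \item \label{item:hook} For $\lambda=(a+1,1^b)$ with $a,b\geq 0$, the moment $\mom{S_\lambda}_n$ is positive precisely when $a\geq\binom{b+1}2$.
  \end{enumerate}
\end{theorem}
\begin{proof}[Proof of (\ref{item:rows})]
  If $k>l$, fill the first row with $1$'s and the second with $2$'s.
  If $k=l\geq 3$, do the same, and then change the last $2$ to a $3$.
  These tableaux are semistandard, of weights $(k,l)$ and $(k,k-1,1)$ respectively, so Lemma~\ref{lemma:distinct} applies.
  The remaining shapes are $(2,2)=(2,2)'$ and $(1,1)=(2,0)'$.
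  Their moments are $2$ and $0$ by (\ref{item:cols}), which is proved next.
\end{proof}
\begin{proof}[Proof of (\ref{item:cols})]
  By Lemma~\ref{lemma:mixed}, the invariants of $\wedge^kK^n\otimes\wedge^lK^n$ are counted by the expressions
  \begin{displaymath}
    (k,l)=c(1,1)+\delta(1,0)+\epsilon(0,1),
  \end{displaymath}
  where $c\geq 0$, $\delta,\epsilon\in\{0,1\}$, and $c+\delta+\epsilon\leq n$.
  There are none if $k-l\geq 2$.
  For the same reason, the last summand of \eqref{eq:twocol} never has non-zero invariants, so the number of these expressions is $\mom{S_\lambda}_n$.
  Since $n>k$, the condition $c+\delta+\epsilon\leq n$ is automatic.
  If $k=l+1$, then $(\delta,\epsilon)=(1,0)$.
  If $k=l$, then $k\geq 1$, and $(\delta,\epsilon)$ can be either $(0,0)$ or $(1,1)$.
\end{proof}
\begin{proof}[Proof of (\ref{item:hook})]
  If $\mom{S_\lambda}_n>0$, then $\Sym^aK^n\otimes\wedge^{b+1}K^n$ has a non-zero invariant vector, by \eqref{eq:hook}.
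  A multiset counted by Lemma~\ref{lemma:mixed} for this space contains $b+1$ distinct odd columns $(c_0,1),\dotsc,(c_b,1)$.
  Hence
  \begin{displaymath}
    a\geq c_0+\dotsb+c_b\geq 0+1+\dotsb+b=\binom{b+1}2.
  \end{displaymath}
  Conversely, if $a\geq\binom{b+1}2$, then
  \begin{displaymath}
    \nu=\left(a+b+1-\tbinom{b+1}2,\,b,\,b-1,\dotsc,1\right)
  \end{displaymath}
  is a partition of $|\lambda|$ into $b+1$ distinct parts.
  Write $1,\dotsc,b+1$ down the first column of $\lambda$, and complete the first row with the remaining entries required by $\nu$, in weakly increasing order.
  This is a semistandard tableau of weight $\nu$, so Lemma~\ref{lemma:distinct} applies.
\end{proof}
\begin{remark}
  The hypothesis on $n$ cannot be weakened to $n\geq\ell(\lambda)$.
  Indeed, $W_{(3,3)}(K^2)$ is the cube of the determinant, which restricts to the sign character of $S_2$.
\end{remark}

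\subsection{More Rows}
The argument for two rows shows that, for any fixed number of rows, only finitely many shapes have no invariants for large $n$.
\begin{corollary}
  \label{corollary:rows}
  If $\lambda$ has $l\geq 1$ parts and $|\lambda|\geq 2l^2$, then $\mom{S_\lambda}>0$.
\end{corollary}
\begin{proof}
  Put $d=|\lambda|$ and $m=\lfloor d/l\rfloor$.
  Then $m\geq 2l$, so
  \begin{displaymath}
    d<l(m+1)\leq 1+2+\dotsb+m.
  \end{displaymath}
  Hence there is a partition $\nu$ of $d$ into distinct parts, all at most $m$.
  For $j\leq l$,
  \begin{displaymath}
    \nu_1+\dotsb+\nu_j\leq jd/l\leq\lambda_1+\dotsb+\lambda_j.
  \end{displaymath}
  Thus $\lambda$ dominates $\nu$, which is equivalent to the existence of a semistandard tableau of shape $\lambda$ and weight $\nu$ \cite[Section~2.2]{Fulton}.
  Lemma~\ref{lemma:distinct} completes the proof.
\end{proof}

\end{document}
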